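# Dense surface group representations that are Anosov along every simple curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a noncompact simple Lie group not locally isomorphic to $\mathrm{SL}_2(\mathbb R)$ or $\mathrm{SL}_2(\mathbb C)$. In every genus at least two we construct unfaithful surface group representations with dense image in $G$ that are Anosov, for the minimal parabolic, along all simple closed curves. For complex $G$ and for $\mathrm{SL}_{2m+1}(\mathbb R)$, dense examples occur in every non-Hitchin component of the character variety. We also show that simple Anosov representations into $\mathrm{SL}_d(\mathbb C)$, $d\ge4$, do not form a maximal domain of discontinuity for the mapping class group. These results answer two questions of Tholozan and Wang, the first for all $d\ge 3$.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least two, and let $\Gamma=\pi_1S$. Let $G$ be a connected noncompact simple real Lie group with finite centre. The mapping class group $\mathrm{Mod}(S)$ acts on the space $X(G)$ of conjugacy classes of reductive representations $\Gamma\to G$.

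Following Minsky's primitive stability [Mi], Tholozan and Wang [TW] call a representation *simple Anosov* if the Anosov condition holds uniformly along simple closed geodesics. These representations form an open set on which $\mathrm{Mod}(S)$ acts properly discontinuously. We say *simple Borel Anosov* when the parabolic subgroup involved is minimal, which is the strongest version of the condition. Tholozan and Wang ask:

1. [TW, Question 1.6] Are there representations $\Gamma\to\mathrm{SL}_d(\mathbb C)$ that are simple Borel Anosov but not Borel Anosov?
2. [TW, Question 1.7] Is the set of simple Anosov representations a maximal domain of discontinuity?

**Previous results.**

* Tholozan and Wang found simple Anosov representations with dense image in $\mathrm{SL}_{2m}(\mathbb C)$, $m\ge2$, for the stabiliser of an $m$-plane. They note that their method does not seem to give Borel examples.
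* Remfort-Aurat [RA] found non-Anosov examples in $\mathrm{PU}(2,1)\subset\mathrm{PSL}_3(\mathbb C)$, answering the first question in dimension three.
* Minsky and Wang [MW] found non-Anosov examples in $\mathrm{SO}(n,1)$, $n\ge4$.

All three constructions start from a geometrically finite group of rank one. To my knowledge, no Borel examples were known in $\mathrm{SL}_d(\mathbb C)$ for $d\geq 4$ or in $\mathrm{SL}_d(\mathbb R)$ for any $d$, and the second question was open.

**Theorem A.** *Suppose $G$ is not locally isomorphic to $\mathrm{SL}_2(\mathbb R)$ or $\mathrm{SL}_2(\mathbb C)$. Then there is a nonempty open set of simple Borel Anosov representations $\Gamma\to G$ with dense image, and it contains unfaithful representations.*

Dense representations are not Anosov for any proper parabolic. So the answer to the first question is yes for every $d\ge3$ and every genus, even over $\mathbb R$. The rank-one cases of Theorem A overlap with [RA, MW].

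**Theorem B.** *Let $G$ be complex of rank at least two, or let $G=\mathrm{SL}_d(\mathbb R)$ with $d\ge3$ odd. Every component of $X(G)$, other than the Hitchin component in the real case, contains simple Borel Anosov representations with dense image. Consequently $\mathrm{Mod}(S)$ is not ergodic, for the symplectic measure, on any component of $X(G)$.*

Thus the analogue of Goldman's ergodicity conjecture [Go] fails on both non-Hitchin components for $\mathrm{SL}_3(\mathbb R)$. One of them contains Barbot's Anosov representations [Ba]. I know of no earlier domain of discontinuity in the other.

**Theorem C.** *For $d\ge4$, there is an open invariant subset of $X(\mathrm{SL}_d(\mathbb C))$ on which $\mathrm{Mod}(S)$ acts properly discontinuously and which strictly contains the union, over all $k$, of the sets of simple $k$-Anosov characters.*

So the answer to the second question is no. We prove nothing about $\mathrm{SL}_2(\mathbb R)$ and $\mathrm{SL}_2(\mathbb C)$, which are the subject of Bowditch's questions [Bow], or about maximality in rank one or for $d=3$.

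**Method.** Theorems A and B rest on the idea behind Louder's counterexamples to the simple loop conjecture for limit groups [Lo]. A pair of pants has only finitely many classes of simple arcs. So a non-injective representation of its group can be nondegenerate on all of them, and doubling then gives a closed surface on which no simple loop is killed.

We make this quantitative. Nondegeneracy becomes transversality of flags, and the pants are glued along long collars. The other main ingredient is that suitable pants exist *arbitrarily close to the trivial representation*, where generic subgroups are dense. Theorem C has a separate short proof, which also uses long collars.

## 2. Definitions and quoted results

Fix a hyperbolic metric on $S$ and a point $o\in\mathbb H^2$. Write $|\gamma|=d(o,\gamma o)$, and write $\ell(\gamma)$ for translation length. For a set $\mathcal G$ of simple closed geodesics, let $\mathrm{Seg}(\mathcal G)$ be the set of elements $\gamma^{-1}\gamma'$ such that $\gamma o$ and $\gamma'o$ lie within $\operatorname{diam}S$ of a single lift of a member of $\mathcal G$.

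For an invertible matrix $A$ with singular values $s_1\ge s_2\ge\cdots$, put $\mathrm{gap}_k(A)=\log(s_k/s_{k+1})$. Multiplying $A$ on either side by elements of a compact set of invertible matrices changes this by a bounded amount. A linear representation $\rho$ is *$k$-Anosov along $\mathcal G$* if, for some $c,C>0$,
$$\mathrm{gap}_k(\rho(\gamma))\ge c|\gamma|-C\qquad\text{for all }\gamma\in \mathrm{Seg}(\mathcal G).\tag{1}$$
It is *simple $k$-Anosov* if this holds for the set of all simple closed geodesics. A representation into $G$ is *simple Borel Anosov* if the same estimate holds for $\min_\alpha\alpha(\mu(\rho(\gamma)))$, where $\mu$ is the Cartan projection and $\alpha$ ranges over the simple restricted roots.

We use the following results.

**(F1)** Condition (1) is equivalent to the existence of a dominated splitting over the closure of $\mathcal G$ in $T^1S$, which is the definition in [TW]. It is an open condition, with locally uniform constants [BoG, Wa, TW].

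**(F2)** There is an open neighbourhood $\Omega$ of $1\in G$ such that the pairs generating dense subgroups form an open dense subset of $\Omega^2$. Having dense image is an open condition on representations. See [BrG, Theorem 2.1] and [Gl, §2.1].

**(F3)** Every faithful nondiscrete representation of the free group of rank two in $G$ is a limit of unfaithful ones [Gl].

**(F4)** The obstruction $\mathrm{ob}(\rho)\in\pi_1G$ to lifting $\rho$ to the universal cover $\widetilde G$ is locally constant. For complex $G$ it classifies the components of $X(G)$ [Li]. For $\mathrm{SL}_d(\mathbb R)$ with $d\ge3$ odd, there is the Hitchin component and one further component for each of the two values of $\mathrm{ob}$ [Hi]. Hitchin representations are discrete and Borel Anosov [La].

Let $\Lambda(g)$ be the logarithm of the spectral radius of $\operatorname{Ad}g$. Let $\mathcal D\subset X(G)$ be the set of points having a neighbourhood $U$ and a constant $c>0$ such that $\Lambda(\rho(\gamma))\ge c\,\ell(\gamma)$ for all $\rho\in U$ and all simple $\gamma$. The next lemma is standard.

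**Lemma 1.** *The set $\mathcal D$ is open and invariant, and $\mathrm{Mod}(S)$ acts properly discontinuously on it. It contains all simple Borel Anosov characters. For $G=\mathrm{SL}_d(\mathbb C)$, it contains a reductive $\rho$ whenever the simple closed geodesics can be divided into finitely many sets $\mathcal G_j$ with $\rho$ being $k_j$-Anosov along $\mathcal G_j$.*

*Proof.* Openness is clear. Invariance holds because a mapping class changes $\ell$ by a bounded factor.

Let $Q\subset\mathcal D$ be compact, and suppose $\rho$ and $\rho\circ\phi$ both lie in $Q$. For a constant $c_Q>0$ and every simple $\gamma$,
$$c_Q\,\ell(\phi\gamma)\le\Lambda(\rho(\phi\gamma))\le\max_{\rho'\in Q}\Lambda(\rho'(\gamma)).$$
Applied to a finite filling set of simple curves, this leaves finitely many $\phi$.

Finally, let $\gamma$ represent a member of $\mathcal G$. Apply (1) to the powers of a conjugate of $\gamma$ whose axis passes near $o$. The eigenvalues of $\rho(\gamma)$, ordered by modulus, then satisfy
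$$\log|\lambda_k/\lambda_{k+1}|\ge c\,\ell(\gamma).\tag{2}$$
The same argument applies to root gaps. The remaining claims follow from (F1). ∎

## 3. Gluing pairs of pants

Until the end of §6, $G$ is the adjoint group $\mathrm{Aut}(\mathfrak g)^0$, unless a cover is mentioned.

### Flags and cusps

A *flag* $F$ is a minimal parabolic subalgebra, also written $\mathfrak p(F)$. Its nilradical $\mathfrak n(F)$ is its orthogonal complement for the Killing form. Put $N(F)=\exp\mathfrak n(F)$. Two flags are *opposite* if $\mathfrak p(F)\cap\mathfrak n(F')=0$. The group $G$ is transitive on opposite pairs.

Let $V=\bigwedge^{\dim\mathfrak n}\mathfrak g$, with the bilinear form $\langle\,,\rangle$ induced by the Killing form. Let $\nu_F\in V$ span the top exterior power of $\mathfrak n(F)$. Then
$$F\text{ is opposite to }F'\iff\langle\nu_F,\nu_{F'}\rangle\ne0.$$
For the standard norm, $\mathrm{gap}_1(g|_V)=\min_\alpha\alpha(\mu(g))$. So simple Borel Anosov means simple $1$-Anosov on $V$.

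An opposite pair $(F,F')$ grades $\mathfrak g=\bigoplus\mathfrak g_j$ by the height of restricted roots, with $\mathfrak p(F)=\mathfrak g_{\ge0}$ and $\mathfrak p(F')=\mathfrak g_{\le0}$. Let $\sigma(F,F')\in\mathrm{Aut}(\mathfrak g)$ act by $(-1)^j$ on $\mathfrak g_j$. This involution depends continuously and $G$-equivariantly on the pair. All these involutions lie in one coset $\sigma G$, where $\sigma$ is any one of them.

Call an algebraic homomorphism $\tau:\mathrm{PGL}_2(\mathbb R)\to\mathrm{Aut}(\mathfrak g)$ *principal, with flag $F$*, if $\tau(\operatorname{diag}(\lambda,1))$ acts by $\lambda^j$ on $\mathfrak g_j$ for some such grading. Every $\mathfrak{sl}_2$-triple $(e,h,f)$, with $h$ in a Cartan subspace and $\alpha(h)=2$ for all simple $\alpha$, defines one.

A *cusp* is a pair $(\tau,K)$ where $\tau$ is principal, $K\in\mathfrak g$ commutes with $d\tau(\mathfrak{sl}_2)$, and $\exp(\mathbb RK)$ is relatively compact. Then $K$ is fixed by the image of $\tau$. Put
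$$r_\varepsilon=\begin{pmatrix}0&1\\ \varepsilon^2&0\end{pmatrix},\qquad X(\varepsilon)=d\tau(r_\varepsilon)+K.$$
We call $X(0)$ the *generator* of the cusp. For $\varepsilon>0$, the matrix $r_\varepsilon$ also defines an involution in $\mathrm{PGL}_2(\mathbb R)$. Its image $\tau(r_\varepsilon)$ lies in $\sigma G$ and fixes $X(\varepsilon)$.

**Definition 2.** Consider three cusps $(\tau_i,K_i)$, $i\in\mathbb Z/3$, with flags $F_i$ and generators $X_i$. Put $x_i=\exp X_i$. The triple is *admissible* if:

* **(A1)** $x_1x_2x_3=1$;
* **(A2)** the $F_i$ are pairwise opposite;
* **(A3)** $x_{i+1}F_i$ is opposite to $F_i$ for each $i$;
* **(A4)** some semisimple subalgebra $\mathfrak h$ contains all $d\tau_i(\mathfrak{sl}_2)$ and $K_i$, and the $x_i$ fix no common nonzero vector of $\mathfrak h$.

Its *invariant* $\zeta\in\pi_1G$ is the product $\exp X_1\exp X_2\exp X_3$ computed in $\widetilde G$.

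**Lemma 3.** *Let $H$ be semisimple. Suppose $x_1,x_2,x_3\in H$ have product $1$ and fix no common nonzero vector of $\mathfrak h$. Then $(g_i)\mapsto\prod g_ix_ig_i^{-1}$ is a submersion $H^3\to H$ at $(1,1,1)$.*

*Proof.* Writing $x_i$ for $\operatorname{Ad}x_i$, the image of the differential is
$$(1-x_1)\mathfrak h+x_1(1-x_2)\mathfrak h+x_1x_2(1-x_3)\mathfrak h.$$
Its orthogonal complement is the common fixed space. ∎

For an admissible triple, the implicit function theorem therefore gives continuous paths $g_i(\varepsilon)\in G$, with $g_i(0)=1$, such that the elements
$$x_i(\varepsilon)=g_i(\varepsilon)\exp(X_i(\varepsilon))\,g_i(\varepsilon)^{-1}$$
still have product $1$.

### The closed surface

Let $P$ be a pair of pants with boundary components $1,2,3$, joined to a base point by an embedded tripod. Take copies $P_v$ for $v\in\mathbb Z/|\chi(S)|$. For even $v$, glue $P_v$ by the identity to $P_{v+1}$ along boundaries $1$ and $2$, and to $P_{v-1}$ along boundary $3$. The result is connected and orientable. Identify it with $S$ so that the gluing curves, called *cuffs*, are geodesics. When $i$ is understood, $v'$ denotes the neighbour of $v$ across boundary $i$.

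The fundamental groupoid on the base points is generated by boundary loops $a_{v,i}$ and paths $b_{v,i}$ from $P_v$ to $P_{v'}$. The relations are
$$a_{v,1}a_{v,2}a_{v,3}=1,\qquad b_{v',i}=b_{v,i}^{-1},\qquad b_{v,i}\,a_{v',i}\,b_{v,i}^{-1}=a_{v,i}.\tag{3}$$

Assign an admissible triple to each $P_v$. Suppose there are $q_{v,i}\in G$ carrying the cusp $(v',i)$ to the cusp $(v,i)$, with $q_{v',i}=q_{v,i}^{-1}$. Send
$$a_{v,i}\mapsto x_{v,i}(\varepsilon),\qquad b_{v,i}\mapsto t_{v,i}:=g_{v,i}(\varepsilon)\,\tau_{v,i}(r_\varepsilon)\,q_{v,i}\,g_{v',i}(\varepsilon)^{-1}.$$
The relations (3) hold. Each $t_{v,i}$ lies in $\sigma G$, and a loop uses an even number of letters $b_{v,i}$. So we obtain $\rho_\varepsilon:\Gamma\to G$.

**Proposition 4.** *For all small $\varepsilon>0$, $\rho_\varepsilon$ is simple Borel Anosov. If the invariants satisfy $\zeta_v=1$ for $v\ne0$, then $\mathrm{ob}(\rho_\varepsilon)=\zeta_0^{\pm1}$, where the sign depends only on orientation conventions.*

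*Proof.* All operators act on $V$. In Steps 1 and 3, the constants $C$ and $\kappa$ are independent of $\varepsilon$ and of the exponents.

*Step 1: crossing a cuff.* Consider a block $B=x_{v,i}(\varepsilon)^n\,t_{v,i}$, with $n\in\mathbb Z$. Since $r_\varepsilon^2=\varepsilon^2I$, the matrix $\exp(nr_\varepsilon)r_\varepsilon$ is proportional to
$$M=\begin{pmatrix}\varepsilon\tanh n\varepsilon&1\\ \varepsilon^2&\varepsilon\tanh n\varepsilon\end{pmatrix}.$$
Writing $(\tau,K)$ for the cusp $(v,i)$, we get
$$B=g_{v,i}(\varepsilon)\exp(nK)\,\tau(M)\,q_{v,i}\,g_{v',i}(\varepsilon)^{-1}.$$

As $\varepsilon\to0$, we have $M\to r_0$ *uniformly in $n$*. Also $\|M\|\ge1$ and $|\det M|=\varepsilon^2/\cosh^2n\varepsilon$. Hence, projectively, $M=k_1\operatorname{diag}(\lambda,1)k_2$ with $k_1,k_2\in \mathrm O(2)$ and
$$k_1\to I,\qquad k_2\to J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad|\lambda|\ge\varepsilon^{-2}\cosh^2n\varepsilon .$$

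Let $(F,F')$ be the opposite pair of $\tau$. The top weight space of $\tau(\operatorname{diag}(\lambda,1))$ is the line spanned by $\nu_F$. After rescaling, this operator is therefore $u\mapsto\langle\nu_{F'},u\rangle\nu_F$ up to an error $O(1/|\lambda|)$. The element $\tau(J)$ exchanges $F$ and $F'$. The elements $\exp(nK)$ lie in a compact group and fix $\nu_F$.

It follows that, after rescaling, $B$ converges uniformly in $n$ to the rank-one operator
$$R_{v,i}(u)=\langle\nu_{F_{v',i}},u\rangle\,\nu_{F_{v,i}},$$
and that
$$\mathrm{gap}_1(B)\ge2\log(1/\varepsilon)+2\log\cosh n\varepsilon-C.\tag{4}$$

*Step 2: coding simple geodesics.* An essential simple arc in $P$ from boundary $i$ to boundary $j$ represents a double coset $\langle a_i\rangle w\langle a_j\rangle$ with
$$w=1\ \text{ if }i\ne j,\qquad w=a_{i+1}^{\pm1}\ \text{ if }i=j.\tag{5}$$

Let $L$ be a lift of a simple closed geodesic that is not a cuff. The lifted cuffs cut $L$ into lifts of such arcs. By (5), the distance between two consecutive lifted cuffs is uniformly bounded. Since quadrilaterals in $\mathbb H^2$ are thin, every point of $L$ is uniformly close to a lifted cuff crossed by $L$. Every point of a lifted cuff is uniformly close to a lifted base point attached to that cuff, on either prescribed side.

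Consequently, for the set $\mathcal G$ of all simple closed geodesics, every $\gamma\in\mathrm{Seg}(\mathcal G)$ equals a word
$$(a_{v_0,i_0}^{n_0}b_{v_0,i_0})\,w_1\,(a_{v_1,i_1}^{n_1}b_{v_1,i_1})\cdots w_m\,(a_{v_m,i_m}^{n_m}b_{v_m,i_m})\tag{6}$$
up to left and right factors from a fixed finite set. Here $w_j$ is given by (5) in $P_{v_j}$, for the pair $(i_{j-1},i_j)$. Segments of cuffs are covered by $m=0$. Clearly $|\gamma|$ is at most a constant times $\sum(1+|n_j|)$.

*Step 3: multiplying the blocks.* Put $w_0=1$, and let $A_j$ be the image of $w_ja_{v_j,i_j}^{n_j}b_{v_j,i_j}$. By Step 1, a multiple of $A_j$ is uniformly close to $R_j=\bar w_jR_{v_j,i_j}$, where $\bar w_j$ is the image of $w_j$ at $\varepsilon=0$. The $R_j$ belong to a fixed finite set of rank-one operators.

Conditions (A2) and (A3) say that $F_{v_j,i_{j-1}}$ is opposite to $\bar w_jF_{v_j,i_j}$. This means that $R_{j-1}R_j\ne0$.

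Choose a narrow cone around the image line of each operator in the finite set. Then $\|R_{j-1}u\|/\|u\|$ is bounded below on the cone of $R_j$. So there is $\kappa>0$ such that, for small $\varepsilon$, the operator $A_{j-1}$ maps the cone of $R_j$ into the cone of $R_{j-1}$, with $\|A_{j-1}u\|\ge\kappa\|A_{j-1}\|\|u\|$. The same conclusions hold for $A_m$ on a vector at which $R_m$ attains its norm. Therefore
$$\|A_0\cdots A_m\|\ge\kappa^{m+1}\prod\|A_j\|.$$

Now $\mathrm{gap}_1(A)=\log(\|A\|^2/\|\wedge^2A\|)$, and $\|\wedge^2A\|$ is submultiplicative. Together with (4), this gives
$$\mathrm{gap}_1(A_0\cdots A_m)\ge\sum_j\big(2\log(1/\varepsilon)+2\log\cosh n_j\varepsilon-C\big)\ge\varepsilon\sum_j(1+|n_j|)$$
once $\varepsilon$ is small. Fix such an $\varepsilon$. By Step 2, this is the required estimate (1).

*Step 4: the obstruction.* Work in $\widetilde G\rtimes\langle\sigma\rangle$. Lift $x_{v,i}(\varepsilon)$ to the exponential of $Y_{v,i}=g_{v,i}(\varepsilon)X_{v,i}(\varepsilon)$. Lift the $t_{v,i}$, in inverse pairs, to the nontrivial coset.

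Since $t_{v,i}Y_{v',i}=Y_{v,i}$, the last two relations in (3) hold for the lifts. By continuity in $\varepsilon$, the product in the first relation is $\zeta_v$. So $\rho_\varepsilon$ lifts to $\widetilde G$ on the complement of a point of $P_0$, with monodromy $\zeta_0^{\pm1}$ around that point. ∎

## 4. Admissible triples near the identity

**Proposition 5.** *If $\mathfrak g$ is not $\mathfrak{sl}_2(\mathbb R)$ or $\mathfrak{sl}_2(\mathbb C)$, there are admissible triples whose generators are arbitrarily close to $0$. If $\mathfrak g$ is split or complex, one can take $K_i=0$ and $\mathfrak h=\mathfrak g$.*

Sufficiently small triples have invariant $1$.

### Split and complex algebras

Let $\mathfrak h$ be split simple of rank at least two over $\mathbb R$ or $\mathbb C$. Let $H$ be a connected linear group with Lie algebra $\mathfrak h$. For a simple root $\alpha$, let $\mathfrak p_\alpha(F)$ be the parabolic subalgebra obtained by adding the root $-\alpha$ to $\mathfrak p(F)$.

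Call a triple of flags *generic* if the flags are pairwise opposite and
$$\mathfrak p_\alpha(F_i)\cap\mathfrak p(F_j)\cap\mathfrak p(F_k)=0$$
for every simple $\alpha$ and every ordering $(i,j,k)$.

Generic triples form a dense Zariski open set. It suffices to check that each of the displayed conditions can be met. Fix opposite flags $F_j,F_k$, so that $\mathfrak t=\mathfrak p(F_j)\cap\mathfrak p(F_k)$ is a Cartan subalgebra. It acts linearly on the open cell of $H/P_\alpha$, and its weights there are the negative roots other than $-\alpha$. These span $\mathfrak t^*$, because the root system is irreducible of rank at least two. So a point with all coordinates nonzero has trivial stabiliser in $\mathfrak t$.

An element $x\in N(F)$ is *regular* if all simple root characters of $N(F)$ are nonzero on it. In that case $\log x$ generates a cusp with $K=0$ and flag $F$, and the centraliser of $x$ in $\mathfrak h$ lies in $\mathfrak n(F)$ [Ko].

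**Lemma 6.** *Suppose $x_i\in N(F_i)$ and $x_1x_2x_3=1$. Suppose the $F_i$ are pairwise opposite and $(F_1,F_2,x_2F_3)$ is generic. Then an arbitrarily small perturbation of the $x_i$ and $F_i$ gives an admissible triple of regular unipotent elements.*

*Proof.* We first make the $x_i$ regular, keeping the flags fixed. Let $\mathfrak n_1,\mathfrak n_2,\mathfrak n_3$ be the nilradicals of $F_1,F_2,x_2F_3$. For $A_i\in\mathfrak n_i$, replace the triple by
$$(x_1e^{A_1},\quad e^{A_2}x_2,\quad x_2^{-1}e^{A_3}x_2x_3).$$
The product is $1$ exactly when $e^{A_1}e^{A_2}e^{A_3}=1$. By genericity, $\mathfrak n_1+\mathfrak n_2+\mathfrak n_3$ has zero orthogonal complement, so it equals $\mathfrak h$. Near $0$, the solutions therefore form a manifold with tangent space
$$W=\{(A_1,A_2,A_3):A_1+A_2+A_3=0\}.$$

Let $\chi$ be the coordinate on $\mathfrak n_i$ of a simple root $\alpha$. Suppose $\chi(A_i)$ vanishes on $W$. Then it factors through the sum, so it is the Killing pairing of $A_1+A_2+A_3$ with some $\xi\ne0$. This $\xi$ is orthogonal to $\mathfrak n_j$, to $\mathfrak n_k$, and to $\ker\chi$. But $\ker\chi$ is the nilradical of $\mathfrak p_\alpha$ for the $i$th flag, so this contradicts genericity.

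Thus each simple root character of each $x_i$ has nonzero differential on the solution manifold. They are all nonzero at arbitrarily nearby solutions.

Now assume the $x_i$ are regular. Consider the map
$$H\times N(F_1)\to H,\qquad(g,y)\mapsto gx_3g^{-1}y.$$
At $(1,x_1)$ its value is $x_2^{-1}$. Up to translation, its differential there has image $(1-\operatorname{Ad}x_3^{-1})\mathfrak h+\mathfrak n(F_1)$. The orthogonal complement of this space lies in $\mathfrak n(F_3)\cap\mathfrak p(F_1)=0$. So the map is a submersion there.

We can therefore perturb $x_2$ arbitrarily within $N(F_2)$, and restore (A1) by moving $x_1$ within $N(F_1)$ and conjugating $(x_3,F_3)$ slightly. The orbit $N(F_2)F_1$ is an open cell of the flag variety. So $x_2F_1$ is opposite to $F_1$ for an open dense set of $x_2\in N(F_2)$. This achieves (A3) for $i=1$.

Regularity and oppositeness are open conditions, so we can repeat the argument for $i=2,3$. Finally, (A4) holds because $\mathfrak n(F_1)\cap\mathfrak n(F_2)=0$. ∎

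### Proof of Proposition 5

*Real rank at least two.* If $\mathfrak g$ is split or complex, apply Lemma 6 to $x_1=x_2=x_3=1$ and a generic triple of flags.

In general we use the split subalgebra of Kostant and Rallis [KR]. For each simple restricted root $\alpha$, choose an $\mathfrak{sl}_2$-triple $(e_\alpha,\alpha^\vee,f_\alpha)$ with $e_\alpha$ and $f_\alpha$ in the root spaces of $\alpha$ and $-\alpha$. We have $[e_\alpha,f_\beta]=0$ for $\alpha\ne\beta$, and the remaining Serre relations follow from $\mathfrak{sl}_2$-theory.

These elements therefore generate a split simple subalgebra $\mathfrak h$ with the same Cartan subspace and simple roots as $\mathfrak g$. Principal triples of $\mathfrak h$ are principal in $\mathfrak g$. Flags of $\mathfrak h$ map equivariantly to flags of $\mathfrak g$, and opposite pairs map to opposite pairs. So the small admissible triples of $\mathfrak h$ are admissible in $\mathfrak g$.

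*Real rank one.* By the classification, $\mathfrak g$ contains $\mathfrak h=\mathfrak{su}(2,1)$ or $\mathfrak h=\mathfrak{so}(4,1)$ with the same Cartan subspace and simple root. So it suffices to treat these two algebras. Opposite now means distinct. Each $x_i$ will be parabolic with unique fixed point $F_i$. Hence (A3) follows from (A2), and any common fixed vector lies in $\bigcap\mathfrak p(F_i)$.

Let $\mathfrak h=\mathfrak{su}(2,1)$. In Heisenberg coordinates, the stabiliser of two flags acts by $(z,t)\mapsto(\lambda z,|\lambda|^2t)$. So a general triple of flags has $\bigcap\mathfrak p(F_i)=0$, which gives (A4). It also shows that the sum map $\bigoplus\mathfrak n(F_i)\to\mathfrak h$ is onto. Its kernel has dimension $9-8=1$.

The conjugates of the centre of $\mathfrak n$ span $\mathfrak h$. So for a general triple, the centre of $\mathfrak n(F_i)$ is not contained in $\mathfrak n(F_j)\oplus\mathfrak n(F_k)$. A nonzero element of the kernel therefore has no central component. The implicit function theorem now gives small noncentral $x_i\in N(F_i)$ with product $1$. Each $\log x_i$ is conjugate under $N(F_i)$ to a nonzero simple root vector, so it generates a cusp.

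Let $\mathfrak h=\mathfrak{so}(4,1)$. Let $\mathfrak e(F)\subset\mathfrak p(F)$ be the algebra of Euclidean motions $u\mapsto\omega\times u+b$ of $S^3\setminus\{F\}=\mathbb R^3$. Take three distinct flags. Then $\mathfrak e(F_j)+\mathfrak e(F_k)$ is the hyperplane orthogonal to the dilation fixing $F_j$ and $F_k$. That dilation is not in $\mathfrak p(F_i)$, which contains $\mathfrak e(F_i)^\perp$. So the sum map $\bigoplus\mathfrak e(F_i)\to\mathfrak h$ is onto, and its kernel projects onto a hyperplane of each $\mathfrak e(F_i)$.

The quadratic form $\omega\cdot b$ is nondegenerate on a six-dimensional space, so it does not vanish identically on a hyperplane. The algebra $\bigcap\mathfrak p(F_i)$ is spanned by the rotation $Z$ about the circle through the three flags. The centraliser of $Z$ in $\mathfrak e(F_1)$ has dimension two. So a general element $(A_i)$ of the kernel has $\omega\cdot b\ne0$ in each component, and $[A_1,Z]\ne0$.

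The implicit function theorem gives $X_i=sA_i+O(s^2)\in\mathfrak e(F_i)$ satisfying (A1). For small $s\neq0$, condition (A4) holds. Each $X_i$ is a screw motion: a nonzero translation along an axis, plus a rotation $K_i$ about that axis. This rotation commutes with the $\mathfrak{sl}_2$ of Möbius transformations of the axis. So $X_i$ generates a cusp. ∎

## 5. Proof of Theorem A

Choose an admissible triple with invariant $1$ and $x_1,x_2\in\Omega$. Use it on every $P_v$, with the same paths $g_i(\varepsilon)$ and with $q_{v,i}=1$. Fix $\varepsilon>0$ small enough that Proposition 4 applies and $x_1(\varepsilon),x_2(\varepsilon)\in\Omega$.

The matrix $r_\varepsilon$ is conjugate to $\operatorname{diag}(\varepsilon,-\varepsilon)$. So $x_i(\varepsilon)$ is loxodromic, with opposite attracting and repelling flags $x_i(\varepsilon)^\pm$, and
$$t_{v,i}=\sigma\big(x_i(\varepsilon)^+,x_i(\varepsilon)^-\big).$$

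Let $y=(y_1,y_2)\in G^2$ be close to $(x_1(\varepsilon),x_2(\varepsilon))$, and put $y_3=(y_1y_2)^{-1}$. The $y_i$ are loxodromic, and their attracting and repelling flags vary continuously. By equivariance, $y_i$ commutes with $\sigma(y_i^+,y_i^-)$. Hence
$$a_{v,i}\mapsto y_i,\qquad b_{v,i}\mapsto\sigma(y_i^+,y_i^-)$$
satisfies (3). This defines a continuous family $\rho_y$ through $\rho_\varepsilon$. (Compare the doubling of Hitchin representations in [LM].)

By (F1) and (F2), there is a nonempty open set of such $y$ for which $\rho_y$ is simple Borel Anosov and $\langle y_1,y_2\rangle$ is dense. By (F3), some pair in this set satisfies a nontrivial relation. Since $\pi_1P_0$ injects into $\Gamma$, the corresponding $\rho_y$ is unfaithful. By (F1) and (F2) again, all nearby representations are simple Borel Anosov with dense image.

Finally, $\mathrm{ob}(\rho_y)=\mathrm{ob}(\rho_\varepsilon)=1$, so $\rho_y$ lifts to every connected finite cover of $G$. Any lift is simple Borel Anosov with dense image. It is unfaithful, because it maps the infinite group $\ker\rho_y$ into the finite centre. ∎

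## 6. Proof of Theorem B

Let $G$ be adjoint complex of rank at least two, or let $G=\mathrm{SL}_d(\mathbb R)=\mathrm{PGL}_d(\mathbb R)$ with $d\ge3$ odd. Write $\mathbb K$ for the ground field. In these groups all principal homomorphisms are conjugate.

**Lemma 7.** *Every $\zeta\in\pi_1G$ is the invariant of an admissible triple with $K_i=0$ and $\mathfrak h=\mathfrak g$.*

*Proof.* We build the pants from two triples of flags, as Fock and Goncharov do [FG]. Work in $\widetilde G$, to which unipotent subgroups lift isomorphically. Fix opposite flags $F^\pm$, their unipotent groups $N^\pm$, and Chevalley generators $e_i,f_i$. Let $\widetilde T$ be the stabiliser of the pair.

Choose a reduced word $(i_1,\dots,i_m)$ for the longest element $w_0$ of the Weyl group. For $t\in(\mathbb K^*)^m$, put
$$y(t)=\exp(t_1f_{i_1})\cdots\exp(t_mf_{i_m})\in N^-.$$
This parametrisation has Zariski dense image [Lu]. So the set $U$ of $t$ for which $(F^+,y(t)F^+,F^-)$ is generic is open and dense.

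The element
$$w_i(s)=\exp(-s^{-1}e_i)\exp(sf_i)\exp(-s^{-1}e_i)$$
represents the $i$th simple reflection, and $w_i(-s)=w_i(s)^{-1}$. Since the word is reduced, multiplication of Bruhat cells gives
$$y(t)\in N^+\omega(t)N^+,\qquad\text{where }\ \omega(t)=w_{i_1}(t_1)\cdots w_{i_m}(t_m).$$

For $\lambda$ in the identity component of $\mathbb K^*$, we have $w_i(\lambda s)=w_i(s)\alpha_i^\vee(\lambda)$. So multiplying each $t_k$ by such a $\lambda_k$ multiplies $\omega(t)$ on the right by $\prod\beta_k^\vee(\lambda_k)$, where $\beta_1,\dots,\beta_m$ are the positive roots. Thus $\omega$ maps each component of $(\mathbb K^*)^m$ openly onto a component of $w_0\widetilde T$. The set $\omega(U)$ is open and dense in the union of these components.

We claim there are $t,t'\in U$ with $\omega(t')=\zeta^{-1}\omega(t)$. Over $\mathbb C$ this is immediate, since $\widetilde T$ is connected and contains $\zeta$.

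Over $\mathbb R$, only the nontrivial $\zeta\in\pi_1G=\mathbb Z/2$ needs an argument. Choose the reduced word to begin with $(1,2,1)$. The element $u=w_1(1)w_2(1)w_1(1)$ projects to the half-turn
$$\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}\in\mathrm{SO}(3)\subset\mathrm{SO}(d),$$
so $u^2=\zeta$ in the spin group. Changing the signs of the first three parameters replaces $u$ by $u^{-1}=\zeta^{-1}u$. The image of $\omega$ therefore contains a component together with its translate by $\zeta^{-1}$. This proves the claim.

Write $y=y(t)$ and $y'=y(t')$. Then $y'=\zeta^{-1}n_1yn_2$ for some $n_1,n_2\in N^+$. Put
$$x_1=n_1,\qquad x_2=yn_2y^{-1},\qquad x_3=yy'^{-1}.$$
Their product is $\zeta$. They lie in the unipotent groups of the flags $(F_1,F_2,F_3)=(F^+,yF^+,F^-)$, which form a generic triple. Moreover,
$$x_1\cdot(F_1,F_2,x_2F_3)=(F^+,y'F^+,F^-)$$
is generic. Project to $G$ and apply Lemma 6. A small perturbation does not change the invariant. ∎

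Put the triple from Lemma 7 on $P_0$. On every other $P_v$, put a small triple from Proposition 5, with $K_i=0$, $\mathfrak h=\mathfrak g$ and $x_1,x_2\in\Omega$. All the cusps are conjugate, so Proposition 4 applies. It gives a simple Borel Anosov $\rho_\varepsilon$ with any prescribed obstruction class.

We now make the image dense. For small $\varepsilon$, each triple $(x_{v,i}(\varepsilon))_i$ still satisfies the hypothesis of Lemma 3. By (F2), we can perturb the triple on $P_1$, keeping its product equal to $1$, so that it generates a dense subgroup. Change the adjacent boundary elements so that the last relation of (3) holds.

For $v\ne1$, use Lemma 3 to restore the first relation, conjugating the boundary elements by elements $h_{v,i}$ near $1$. Put $h_{1,i}=1$, and replace $t_{v,i}$ by $h_{v,i}t_{v,i}h_{v',i}^{-1}$. All of (3) now holds. The new representation has dense image and is arbitrarily close to $\rho_\varepsilon$. So it is simple Borel Anosov and has the same obstruction class.

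Dense representations are reductive and are not Hitchin. The first assertion of Theorem B therefore follows from (F4). For a non-adjoint complex group $G'$, lift the representations whose obstruction class lies in $\pi_1G'$.

By Lemma 1, every component, including the Hitchin component, meets $\mathcal D$ in a nonempty open set containing smooth points. Proper discontinuity then gives two disjoint invariant open sets of positive measure in that component. So the action is not ergodic. ∎

## 7. Proof of Theorem C

By Lemma 1, it suffices to find a character in $\mathcal D$ that is not simple $k$-Anosov for any $k$. The point is that a simple geodesic cannot closely follow two curves that cross.

*Dividing the simple geodesics.* Fix a geodesic pants decomposition, and a simple closed geodesic $\delta$ crossing every cuff. Choose small open neighbourhoods $U_\delta,U_\beta\subset T^1S$ of the unit vectors tangent to $\delta$ and to each cuff $\beta$. If they are small enough, a geodesic entering both $U_\delta$ and some $U_\beta$ crosses itself near a point of $\delta\cap\beta$.

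Let $\mathcal G_1$ be the set of simple closed geodesics that enter $U_\delta$, and let $\mathcal G_2$ be the rest. Members of $\mathcal G_1$ avoid every $U_\beta$.

There is $D>0$ such that every open segment of length $D$ in a member of $\mathcal G_1$ crosses a cuff. Otherwise a limit of longer and longer segments would be a complete geodesic in one pair of pants, without transverse self-intersections and avoiding every $U_\beta$. But such a geodesic is a cuff or spirals onto cuffs, which is a contradiction.

*Two representations into $\mathrm{SL}_2$.* Let $\eta:\Gamma\to\mathrm{SL}_2(\mathbb C)$ be a lift of a discrete, faithful, geometrically finite representation whose only cusp is $\delta$. Its existence is classical; see [MW, Theorem 2.1].

The orbit map of $\eta$ is uniformly quasi-isometric along the geodesics of any compact flow-invariant subset of $T^1S$ containing no vector tangent to $\delta$ [TW, Proposition 2.11]. So $\eta$ is $1$-Anosov along $\mathcal G_2$. There is also a constant $C_0$ with $\log\|\eta(\gamma)\|\le C_0|\gamma|$ for all $\gamma\in\Gamma$.

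Let $j:\Gamma\to\mathrm{SL}_2(\mathbb R)$ be Fuchsian, with all cuffs of length $s$. By the collar lemma, distinct lifted cuffs for $j$ are at least $w(s)$ apart, where $w(s)\to\infty$ as $s\to0$. A segment of length $T$ in a lift of a member of $\mathcal G_1$ crosses at least $T/D-1$ lifted cuffs. Hence
$$\log\|j(\gamma)\|\ge\frac{w(s)}{2D}|\gamma|-C_s\qquad\text{for }\gamma\in\mathrm{Seg}(\mathcal G_1).$$
Write $\ell_j$ and $\ell_\eta$ for translation lengths under $j$ and $\eta$. Fix a cuff $\beta$, and choose $s$ so small that
$$w(s)>2DC_0\qquad\text{and}\qquad s<\ell_\eta(\beta).$$

*The example.* Let $\rho=j\oplus\eta\oplus\mathbf 1^{d-4}$, which is reductive. Its two largest singular values are $\|j(\gamma)\|$ and $\|\eta(\gamma)\|$, in some order, and the others are at most $1$. So
$$\mathrm{gap}_1(\rho(\gamma))=\left|\log\frac{\|j(\gamma)\|}{\|\eta(\gamma)\|}\right|,\qquad\mathrm{gap}_2(\rho(\gamma))\ge\log\min\big(\|j(\gamma)\|,\|\eta(\gamma)\|\big).$$
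Thus $\rho$ is $1$-Anosov along $\mathcal G_1$ and $2$-Anosov along $\mathcal G_2$. By Lemma 1, $\rho\in\mathcal D$.

All eigenvalues of $\rho(\delta)$ except the first and last have modulus $1$. By (2), $\rho$ is not simple $k$-Anosov for $2\le k\le d-2$.

The function $\ell_j-\ell_\eta$ extends continuously and homogeneously to measured laminations [Br]. It is positive at $\delta$ and negative at $\beta$. The space of projective measured laminations is connected, and simple closed curves are dense in it. So there are simple closed curves $\gamma_n$ with
$$\frac{|\ell_j(\gamma_n)-\ell_\eta(\gamma_n)|}{\ell(\gamma_n)}\longrightarrow0.$$
For $\rho(\gamma_n)$, both $\log|\lambda_1/\lambda_2|$ and $\log|\lambda_{d-1}/\lambda_d|$ equal half this numerator. So (2) also fails for $k=1$ and $k=d-1$. ∎
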